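\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\rm I}_n}
\newcommand{\covol}{{\rm covol}}
\newcommand{\ee}{{\bf e}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{defintro}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Almost all neighbor forms are optimal and unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unimodular lattices of rank $n$ are classified by presenting them as cyclic $d$-neighbors of $\Z^n$. We prove that such a presentation is almost always optimal and unique for every odd prime $d\leq n^{cn}$, where $c>0$ is an absolute constant. The lattice then has farness exactly $d$, it determines its isotropic line up to signed permutations, and all its isometries are signed permutations. This range is best possible up to the value of $c$. The proof rests on a square root bound for the number of rational rotations of given index, uniform in the rank.
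\end{abstract}

\section{Introduction}

\subsection{Neighbor forms of unimodular lattices}

Let $\I=\Z^n$ be the standard lattice of $\R^n$, and ${\rm X}_n$ the set of isometry classes of integral unimodular lattices of rank $n$. Two such lattices $L,N\subset\R^n$ are {\it $d$-neighbors} if $L/(L\cap N)$ is cyclic of order $d$. For $d$ odd, the $d$-neighbors of $\I$ are parameterized by the set ${\rm C}_n(\Z/d)$ of isotropic lines in $(\Z/d)^n$. We write ${\rm N}_d(\ell)$ for the neighbor attached to the line $\ell$.

Building on the work of Bacher and Venkov \cite{BV}, Chenevier \cite{Ch} determined ${\rm X}_{26}$ and ${\rm X}_{27}$ by enumerating neighbors of $\I$. The classification has since reached ranks $28$ and $29$ \cite{AC,CT}. He defines the {\it farness} ${\rm far}(L)$ as the least $d$ for which $L$ is isometric to a $d$-neighbor of $\I$. His method meets three questions about each lattice ${\rm N}_d(\ell)$ that it produces.
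\begin{itemize}
\item[(Q1)] Is the neighbor form {\it optimal}, that is, is the farness equal to $d$?
\item[(Q2)] Which other lines give the same isometry class?
\item[(Q3)] What is the isometry group?
\end{itemize}
The first is left open in \cite[\S 1.4]{Ch}. The other two are treated there by computer, from the vectors of norm $\leq 3$. The general theorems of \cite{HJ,Ch2} concern the limit $d\to\infty$ in fixed rank, where each class is found over and over again. Our aim is to answer the three questions in the opposite regime, where the rank is large and the enumeration is still finding new lattices.

\subsection{Rigid lines}

Call a lattice of $\R^n$ {\it cubic} if it is isometric to $\I$.

\begin{defintro}
Let $d$ be odd. A line $\ell\in{\rm C}_n(\Z/d)$ is {\rm rigid} if $\I$ is the only cubic lattice which is a $d'$-neighbor of ${\rm N}_d(\ell)$ for some $d'\leq d$.
\end{defintro}

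Assume $\ell$ rigid. If an isometry $\gamma$ maps a $d'$-neighbor of $\I$ onto ${\rm N}_d(\ell)$, with $d'\leq d$, then $\gamma(\I)=\I$. So $\gamma$ belongs to the group ${\rm O}(\I)$ of signed permutations, and the three questions are settled at once:
\begin{itemize}
\item[(R1)] we have ${\rm far}({\rm N}_d(\ell))=d$;
\item[(R2)] we have ${\rm N}_d(\ell')\simeq{\rm N}_d(\ell)$ if, and only if, $\ell'$ is in the ${\rm O}(\I)$-orbit of $\ell$;
\item[(R3)] the group ${\rm O}({\rm N}_d(\ell))$ is the stabilizer of $\ell$ in ${\rm O}(\I)$.
\end{itemize}
This stabilizer is the {\it visible isometry group}, described explicitly in \cite[\S 7]{Ch}. Here is our main result.

\begin{thmintro}\label{A}
Set $c=10^{-7}$.
\begin{itemize}
\item[(i)] For $n$ large enough and every odd prime $d\leq n^{cn}$, the proportion of lines in ${\rm C}_n(\Z/d)$ which are not rigid is at most $1.08^{-n}$.
\item[(ii)] Fix $\eta>0$. For primes $d\geq n^{(1/4+\eta)n}$, the proportion of rigid lines tends to $0$ as $n\to\infty$.
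\end{itemize}
\end{thmintro}

Rigidity is thus lost when $\log d$ has order $n\log n$, and not before. Part (ii) is a simple consequence of the mass formula; the work is in part (i).

By (R1) and (R2), for $d$ as in (i) there are at least $(1-o(1))\,d^{n-2}/(2^{n-1}n!)$ classes of farness exactly $d$. Since $|{\rm X}_n|=n^{(1/4+o(1))n^2}$, the rigid lines classify a family of lattices whose size is a fixed positive power of $|{\rm X}_n|$.

On this family there is a complete invariant, computable from $\ell$ in time polynomial in $n$. List the at most $n$ generators of $\ell$ having a coordinate equal to $1$. Reduce their coordinates to $[0,d/2]$ by sign changes, sort them, and keep the smallest vector obtained in lexicographic order.

\subsection{Counting cubic lattices}

For integers $H,g\geq 1$, let ${\rm K}(H,g)$ be the number of cubic lattices $J\subset\R^n$ such that $\I/(\I\cap J)$ has order $H$ and can be generated by $g$ elements. Up to the factor $2^nn!$, this counts rational orthogonal matrices. The integer $H$ is their {\it coincidence index} in the language of crystallography \cite{Ba}.

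\begin{thmintro}\label{B}
Assume $n$ large enough and $H\leq n^{2cn}$.
\begin{itemize}
\item[(i)] For $1\leq g\leq n$ we have ${\rm K}(H,g)\leq H^{n/2}\exp\big(6\,g\,n^{0.99}\log_2(8n/g)\big)$.
\item[(ii)] If $H\geq\exp(n^{0.99})$ we have ${\rm K}(H,2)\leq H^{n/2}\,n^{-n/300}$.
\end{itemize}
\end{thmintro}

The lattice $\I$ has about $H^{n-2}$ neighbors of index $H$, so these are square root bounds. The exponent $n/2$ cannot be lowered: the reflections in the vectors of $\I$ of norm $\leq H$ already give $H^{n/2}n^{-O(n)}$ cubic neighbors of index $\leq H$. For Theorem~\ref{A} we need both this exact exponent and the extra saving in (ii).

\subsection{An effective criterion}

For small $d$, rigidity can be certified by a finite sum. For a discrete set $S\subset\R^n$ put $\rho(S)=\sum_{v\in S}e^{-\pi v.v}$, and set $\omega=\rho(\Z)=1.08643\dots$ If $x\in\Z^n$ generates the line $\ell\in{\rm C}_n(\Z/d)$, define
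$$\sigma(\ell)=\sum_{a=1}^{d-1}\ \prod_{i=1}^n\frac{\rho(\Z+ax_i/d)}{\omega}.$$

\begin{thmintro}\label{C}
Let $d\geq 3$ be any odd integer and $\ell\in{\rm C}_n(\Z/d)$. If $\sigma(\ell)\leq 10^{-4}d^{-3}$, then $\ell$ is rigid and the lattice $N={\rm N}_d(\ell)$ satisfies
$${\rm far}(N)=d=\lceil\,\rho(\I)/\rho(N)\,\rceil.$$
\end{thmintro}

The ratio $\rho(\I)/\rho(N)$ is the central value of the {\it secrecy function} of Belfiore and Sol\'e \cite{BS}. The hypothesis holds for almost all lines when $d$ is an odd prime $\leq 1.02^n$ (Proposition~\ref{generic}). In this range the farness is therefore read off from one value of the theta series.

As $\rho(N)\geq 1$, the criterion never applies for $d>\omega^n+1$. Soon after that point the short vectors disappear as well. For primes $d\geq 1.31^n$, almost all $d$-neighbors have minimum $>n/2\pi e$ (Proposition~\ref{minimum}), which is asymptotically the Conway--Thompson bound \cite[Ch.~II, \S 9]{MH}. Most of Theorem~\ref{A} is about such lattices.

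\subsection{The method, and related work}

The proof of Theorem~\ref{B} has three steps.

(a) If $\I+J$ contains a very short vector, the reflection in this vector brings $J$ much closer to $\I$. There are few ways to undo this move (Sect.~\ref{sec:refl}). This is an analogue, for rotations, of the Aubry--Davenport--Cassels descent for rational points on spheres \cite[Ch.~IV, Appendix]{Se}.

(b) Otherwise, we encode $J$ by a few random characters of $(\I+J)/J$, together with $n$ elements of a small set that these characters define (Sect.~\ref{sec:red}). We borrow Hal\'asz's Fourier argument \cite{Ha}, and the idea of containers from inverse Littlewood--Offord theory \cite{CMMM}.

(c) Step (b) requires $H$ to be large. We reach the small values of $H$ by composing rotations: too many rotations of index $H$ would produce too many of index $\leq H^2$ (Sect.~\ref{sec:count}).

Square root bounds for counts in arithmetic groups go back to Sarnak and Xue \cite{SX}, for a fixed group and growing level. Here the level is fixed, the rank grows, and no automorphic forms are used. Theorem~\ref{C} relies on two inequalities of Regev and Stephens-Davidowitz \cite{RS}. Concerning (R3), Bannai \cite{Ban} proved that almost all of the mass in large rank comes from lattices with isometry group $\{\pm1\}$. The lattices of Theorem~\ref{A}\,(i) carry a negligible part of that mass, so this result does not apply to them. Property (R3) is proved in \cite[\S 8]{Ch} for the lattices ${\rm N}_{2n+1}(1,2,\dots,n)$ with $n\geq 32$.

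Our results are asymptotic. They classify no new ${\rm X}_n$, and they do not decide which forms in the lists of \cite{Ch} are optimal. We expect Theorem~\ref{A}\,(i) to hold for every $c<1/4$, but we have not proved this.

\section{Conventions and notations}\label{sec:not}

(i) We denote by $\varepsilon_1,\dots,\varepsilon_n$ the canonical basis of $\R^n$. A vector $v$ has {\it norm} $v.v$ and {\it length} $|v|=\sqrt{v.v}$. We write $\|y\|$ for the distance from $y\in\R^n$ to $\Z^n$, also when $n=1$, and $\ee(t)=e^{2\pi it}$. The dual of a lattice $L$ is $L^\sharp$. Unimodular lattices are always integral. ``For $n$ large'' means for $n$ greater than an absolute constant.

(ii) Two commensurable lattices $X,Y$ satisfy $(X\cap Y)^\sharp=X^\sharp+Y^\sharp$ and
\begin{equation}\label{covol}
\covol(X+Y)\,\covol(X\cap Y)=\covol(X)\,\covol(Y).
\end{equation}
If $L$ and $L'$ are commensurable and unimodular, the groups $L/(L\cap L')$ and $L'/(L\cap L')$ are dual to each other, hence isomorphic. We denote by ${\rm h}(L,L')$ their order, which is also $\covol(L\cap L')$, and by ${\rm g}(L,L')\leq n$ their minimal number of generators.

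(iii) Let $L$ be unimodular and $d$ odd. We recall from \cite[\S 3]{Ch} that $N\mapsto\ell=(dN+dL)/dL$ is an ${\rm O}(L)$-equivariant bijection from the $d$-neighbors of $L$ to the isotropic lines of $L/dL$. If $x\in L$ generates $\ell$, the lattice $M=L\cap N$ satisfies
$$M=\{v\in L\ |\ v.x\equiv 0\bmod d\},\qquad M^\sharp=L+\Z\, x/d.$$
In particular $N$ is determined by $L$ and $M$.

(iv) For $d$ an odd prime and $n\geq 4$, Gauss sums show that the number of nonzero isotropic vectors in $(\Z/d)^n$ is at least $d^{n-1}-d^{n/2}-1\geq d^{n-1}/2$. Thus $|{\rm C}_n(\Z/d)|\geq d^{n-2}/2$.

(v) For a lattice $L\subset\R^n$ and $y\in\R^n$, the Poisson formula reads
\begin{equation}\label{poisson}
\sum_{v\in L}e^{-\pi v.v}\cos(2\pi\, v.y)=\frac{\rho(L^\sharp+y)}{\covol(L)}.
\end{equation}
Applied to $L^\sharp$, it gives $\rho(L+y)\leq\rho(L)$. Hence, for a sublattice $M\subset L$ of finite index,
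\begin{equation}\label{index}
\rho(L)\leq[L:M]\,\rho(M).
\end{equation}
We also use the following two theorems of \cite{RS}. For all $y,z\in\R^n$, and all sublattices $X,Y$ of $L$, we have
\begin{align}
\rho(L+y)^2\rho(L+z)^2&\leq\rho(L)^2\,\rho(L+y+z)\,\rho(L+y-z),\label{RS1}\\
\rho(X)\,\rho(Y)&\leq\rho(L)\,\rho(X\cap Y).\label{RS2}
\end{align}

\section{The Gaussian mass of a neighbor}

Define a function on $\R^n/\I$ by $r(y)=\rho(\I+y)/\omega^n$. It is the product of the corresponding functions of the coordinates, and $\sigma(\ell)=\sum_{a=1}^{d-1}r(ax/d)$.

\begin{lemma}\label{rbounds}
We have $e^{-\pi\|y\|^2}\leq r(y)\leq e^{-\|y\|^2/2}$.
\end{lemma}

\begin{proof}
We may assume $n=1$ and $|y|\leq 1/2$. The lower bound follows from $\rho(\Z+y)=e^{-\pi y^2}\sum_ke^{-\pi k^2}\cosh(2\pi ky)$. By \eqref{poisson} and $1-\cos2\pi y\geq 8y^2$, we have $1-r(y)\geq 16e^{-\pi}y^2/\omega\geq y^2/2$.
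\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $\sigma=\sigma(\ell)$ and $M=\I\cap N$. We have $\rho(M^\sharp)=(1+\sigma)\omega^n$, so $\rho(M)=(1+\sigma)\omega^n/d$ by \eqref{poisson}. Inequality \eqref{RS2}, for the sublattices $\I$ and $N$ of $M^\sharp$, gives
\begin{equation}\label{massN}
\frac{\omega^n}{d}\leq\rho(N)\leq(1+\sigma)^2\,\frac{\omega^n}{d}<\frac{\omega^n}{d-1}.
\end{equation}
This shows $d=\lceil\omega^n/\rho(N)\rceil$.

Let $J$ be a cubic $d'$-neighbor of $N$ with $d'\leq d$, and put $M'=J\cap N$. By \eqref{index} we have $\rho(N)\geq\rho(M')\geq\omega^n/d'$. So $d'=d$ by \eqref{massN}. It remains to prove $M'=M$, which implies $J=\I$ by \S\ref{sec:not}\,(iii).

Set $\Gamma=M\cap M'$. By \eqref{massN},
$$\rho(M\smallsetminus\Gamma)\leq\rho(N)-\rho(M')\leq 3\sigma\omega^n/d.$$
Fix $y\in\Gamma^\sharp$, and put $r_a=r(y+ax/d)$ for $a\in\Z/d$. The cosine in \eqref{poisson} equals $1$ for $v\in\Gamma$. So that formula, applied to $M$, gives
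$$s:=\sum_ar_a\geq\frac{d}{\omega^n}\big(\rho(M)-2\rho(M\smallsetminus\Gamma)\big)\geq 1-6\sigma\geq 0.99.$$
On the other hand \eqref{RS1} gives $r_ar_b\leq r((a-b)x/d)^{1/2}$. By the Cauchy--Schwarz inequality,
$$\sum_{a\neq b}r_ar_b\leq d^{3/2}\sigma^{1/2}\leq 0.01.$$
Hence $s\max_ar_a\geq\sum_ar_a^2\geq s^2-0.01$, and $\max_ar_a>0.97>e^{-1/32}$. By Lemma~\ref{rbounds}, every coset of $M^\sharp/\I$ in $\Gamma^\sharp/\I$ therefore meets the set
$$S=\{y\in\Gamma^\sharp/\I\ |\ \|y\|<1/4\}.$$

We claim that $S$ is a group. Given $y,z\in S$, choose $u\in S$ such that $w=y+z-u$ lies in $M^\sharp/\I$. Then $\|w\|<3/4$, so $r(w)>e^{-9\pi/16}>\sigma$. This forces $w=0$ and proves the claim.

A nonzero finite subgroup of $\R/\Z$ contains an element at distance $\geq 1/3$ from $0$. Projecting $S$ on each coordinate, we deduce $S=0$. So $\Gamma^\sharp=M^\sharp$, that is $M\subset M'$. Both lattices have covolume $d$, hence they are equal.
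\end{proof}

\begin{prop}\label{generic}
Let $d$ be an odd prime and $n\geq 4$. The proportion of $\ell\in{\rm C}_n(\Z/d)$ with $\sigma(\ell)>10^{-4}d^{-3}$ is at most $4\cdot10^4\,d^4\,(1.086)^{1-n}$.
\end{prop}

\begin{proof}
Put $\lambda=1/1.086$. By \eqref{poisson} we have
$$\sum_{b\in\Z/d}\rho(\Z+b/d)=d\,\rho(d\Z)\leq d\,\rho(3\Z)\leq d\lambda\omega.$$
The first $n-1$ coordinates of an isotropic vector leave at most two values for the last one. So the sum of $r(x/d)$ over the isotropic $x\in(\Z/d)^n$ is at most $2(d\lambda)^{n-1}$. By \S\ref{sec:not}\,(iv), the mean of $r(x/d)$ over the nonzero ones is at most $4\lambda^{n-1}$. The mean of $\sigma(\ell)$ is then at most $4d\lambda^{n-1}$, and we conclude by Markov's inequality.
\end{proof}

As $1.02^4<1.086$, this proportion tends to $0$ uniformly for $d\leq 1.02^n$.

\section{Descent by reflections}\label{sec:refl}

For $y\neq0$ we denote by ${\rm s}_y$ the reflection $v\mapsto v-2\frac{v.y}{y.y}\,y$.

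\begin{prop}\label{reflect}
Let $J$ be a cubic lattice commensurable with $\I$, and $y$ a primitive vector of $\I+J$. Put $J'={\rm s}_y(J)$, $H={\rm h}(\I,J)$ and $H'={\rm h}(\I,J')$. Then:
\begin{itemize}
\item[(i)] $H'\leq(y.y)\,H$ and ${\rm g}(\I,J')\leq{\rm g}(\I,J)+1$;
\item[(ii)] $J={\rm s}_{y'}(J')$ for some $y'\in\I+J'$ with $y'.y'\leq 4H/H'$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\Gamma=\I\cap J$ and $\Gamma'=\I\cap J'$. As $y$ is primitive in $\Gamma^\sharp$, there is $v_0\in\Gamma$ with $v_0.y=1$. We have $\Gamma=P\oplus\Z v_0$ with $P=\Gamma\cap y^\perp$, and $P\subset\Gamma'$.

Write $y=a+b$ with $a\in\I$ and $b\in J$, and consider
$$w=2a-(a.a-b.b)\,v_0\in\I.$$
We have $w.y=y.y$, hence ${\rm s}_y(w)=w-2y=-2b-(a.a-b.b)\,v_0\in J$. So $\Gamma'$ contains the lattice $P\oplus\Z w$, whose covolume is $(y.y)H$. Moreover $\I/\Gamma'$ is a quotient of $\I/P$, which is generated by ${\rm g}(\I,J)+1$ elements. This proves (i).

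For $v\in\Gamma'$, the vector $v-{\rm s}_y(v)=2\frac{v.y}{y.y}\,y$ belongs to $\I+J$. Since $y$ is primitive, $2\frac{v.y}{y.y}$ is an integer. In other words $y'=2y/(y.y)$ lies in $\Gamma'^\sharp=\I+J'$. Its norm is $4/(y.y)$, which is at most $4H/H'$ by (i).
\end{proof}

\section{Reduced cubic lattices}\label{sec:red}

From now on we set
$$\delta=1/100,\qquad H_0=\exp(n^{1-\delta}),\qquad H_1=n^{2cn}.$$
Note that $2c<\delta^3/3$. A cubic lattice $J$ commensurable with $\I$ is called {\it reduced} if $\I+J$ has no nonzero vector of length $<n^{-\delta}$. The aim of this section is the following bound.

\begin{prop}\label{reduced}
For $n$ large and $H_0\leq H\leq H_1$, there are at most $H^{n/3}$ reduced cubic lattices $J$ with ${\rm h}(\I,J)=H$.
\end{prop}

In the next two lemmas, $n$ is large and $J$ is one of these lattices.

\subsection{Short vectors}

\begin{lemma}\label{packing}
The lattice $\Lambda=\I+J$ has at most $H^{13\delta}$ vectors of length $\leq n^\delta$.
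\end{lemma}

\begin{proof}
For $s>0$ put $F(s)=\log\rho(s^{-1}\Lambda)$. In $\rho(s^{-1}\Lambda)^2$, group the pairs $(v,w)\in\Lambda^2$ according to $z=v+w$, and use $|v|^2+|w|^2=|z|^2/2+2|v-z/2|^2$. As translating a lattice does not increase $\rho$, we obtain
$$2F(s)\leq F(\sqrt2\,s)+F(s/\sqrt2).$$
So the sequence $F(s_i)$, where $s_i=2^{i/2}n^{-1/2-\delta}$, is convex in $i$.

Since $J$ is reduced, a comparison of volumes shows that $\Lambda$ has at most $(2k+3)^n$ vectors of length $<(k+1)n^{-\delta}$. Hence
$$e^{F(s_0)}\leq 1+\sum_{k\geq1}(2k+3)^ne^{-\pi k^2n}\leq 2.$$
Let $b$ be maximal with $s_b\leq n^{-1/4}$. As $\I$ has index $H$ in $\Lambda$, inequality \eqref{index} gives
$$F(s_b)\leq\log H+n\log\rho(n^{1/4}\Z)\leq\log H+1.$$
Let $a$ be minimal with $s_a\geq n^{-1/2+2\delta}$. The ratio $a/b$ tends to $3\delta/(1/4+\delta)<12\delta$, so convexity gives $F(s_a)\leq12\delta\log H+1$. The number of vectors in the statement is thus at most
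$$\exp\big(\pi n^{2\delta}s_a^{-2}+F(s_a)\big)\leq\exp(\pi n^{1-2\delta}+1)\,H^{12\delta}.$$
This is at most $H^{13\delta}$, because $\log H\geq n^{1-\delta}$.
\end{proof}

\subsection{Sets defined by a few characters}

Put $k=\lfloor n^{\delta^2}\rfloor$ and $j=\lceil\delta n\rceil$. Given a finite abelian group $A$ and homomorphisms $\chi_1,\dots,\chi_j:A\to\R/\Z$, define
$${\rm B}(\chi)=\Big\{y\in A\ \Big|\ \|\chi_t(y)\|\leq\frac1{2k}\ \text{ for at least $j/2$ indices $t$}\Big\}.$$

\begin{lemma}\label{container}
There is an integer $1\leq q\leq n^{\delta/4}$ with the following property. Let $A=(q\I+J)/J$, and let $y_i\in A$ be the class of $q\varepsilon_i$. Then there are $\chi_1,\dots,\chi_j$ such that ${\rm B}(\chi)$ contains $y_1,\dots,y_n$ and has at most $H^{18\delta}$ elements.
\end{lemma}

\begin{proof}
Write the group $(\I+J)/J$, of order $H$, as $\bigoplus_{i\geq1}\Z/q_i$ with $q_{i+1}\,|\,q_i$ and $q_i=1$ for $i$ large. Set
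$$f=\Big\lceil\frac{4\log H}{\delta\log n}\Big\rceil\qquad\text{and}\qquad q=q_f.$$
We have $q^f\leq H$, so $q\leq n^{\delta/4}$. The group $A$ is generated by $f-1$ elements. For $0<a<k$, the kernel of multiplication by $a$ on $A$ therefore has order at most $k^{f-1}\leq H^{4\delta}$.

Call $y\in A$ {\it small} if, for some $0<a<k$, the class $ay$ contains a vector of length $\leq n^\delta$. By Lemma~\ref{packing}, the number of small elements is at most $k\,H^{4\delta}H^{13\delta}\leq H^{18\delta}$. It is enough to find characters for which ${\rm B}(\chi)$ contains the $y_i$ and consists of small elements.

Let $u_1,\dots,u_n$ be an orthonormal basis of $J$ and put $p=n^{-\delta}\leq1/2$. Consider the random vector $z=\sum_l\xi_lu_l\in J$. Here the $\xi_l$ are independent, equal to $1$ or $-1$ with probability $p/2$ each, and to $0$ otherwise. As $J$ is integral, $y\mapsto y.z\bmod\Z$ is a well defined character $\chi$ of $A$.

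The mean of $(q\varepsilon_i.z)^2$ is $q^2p\leq n^{-\delta/2}$. Chebyshev's inequality gives
\begin{equation}\label{rows}
{\rm Prob}\big(\|\chi(y_i)\|>1/2k\big)\leq4k^2n^{-\delta/2}\leq1/16.
\end{equation}
Assume now that $y$ is not small. For $0<|a|<k$ we have $\sum_l\|ay.u_l\|^2>n^{2\delta}$. Using $|\sin\pi t|\geq2\|t\|$, we see that the mean of $\ee(a\chi(y))$ is
$$\prod_{l=1}^n\big(1-2p\sin^2(\pi\,ay.u_l)\big)\in[0,\ \exp(-8n^\delta)].$$
For $\|t\|\leq1/2k$ we have $|\frac1k\sum_{a=0}^{k-1}\ee(at)|^2\geq4/\pi^2$. Expanding this square at $t=\chi(y)$ and taking means, we get
\begin{equation}\label{others}
{\rm Prob}\big(\|\chi(y)\|\leq1/2k\big)\leq\frac{\pi^2}4\Big(\frac1k+\exp(-8n^\delta)\Big)\leq\frac4k.
\end{equation}

Take $j$ independent copies $\chi_1,\dots,\chi_j$ of $\chi$. By \eqref{rows}, the probability that some $y_i$ is outside ${\rm B}(\chi)$ is at most $n\,2^j16^{-j/2}=n2^{-j}$. By \eqref{others}, the probability that ${\rm B}(\chi)$ contains an element which is not small is at most
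$$H\,2^j(4/k)^{j/2}\leq n^{\delta^3n/3}\,n^{-(1/2-o(1))\delta^3n}.$$
Both bounds tend to $0$, so a suitable choice exists.
\end{proof}

\subsection{Proof of Proposition~\ref{reduced}}

Fix one group in each isomorphism class of abelian groups of order $\leq H$. There are at most $H^2$ classes. Lemma~\ref{container} attaches to each $J$ the following data:
\begin{itemize}
\item[--] an integer $q$ (at most $n$ choices), and one of the fixed groups $A$;
\item[--] characters $\chi_1,\dots,\chi_j$ of $A$ with $|{\rm B}(\chi)|\leq H^{18\delta}$ (at most $H^j$ choices);
\item[--] elements $y_1,\dots,y_n$ of ${\rm B}(\chi)$ (at most $H^{18\delta n}$ choices).
\end{itemize}
These data determine the homomorphism $\I\to A$, $\varepsilon_i\mapsto y_i$. So they determine its kernel $\I\cap q^{-1}J$, and the dual $\I+qJ$ of this kernel.

By Lemma~\ref{packing}, the lattice $\I+qJ\subset\I+J$ has at most $H^{13\delta}$ vectors of length $q$. Among them are $qu_1,\dots,qu_n$, for any orthonormal basis $(u_l)$ of $J$. So at most $H^{13\delta n}$ lattices $J$ have the same data. The total number of $J$ is at most
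$$n\,H^{2+j+31\delta n}\leq n\,H^{3+0.32n}\leq H^{n/3}.\qquad\square$$

\section{Proof of Theorem~\ref{B}}\label{sec:count}

We assume $n$ large, and set
$$\nu(H,g)=H^{-n/2}\,{\rm K}(H,g),\qquad m(g)=\max_{1\leq H\leq H_1}\nu(H,g).$$
These numbers are finite, since ${\rm h}(\I,J)=H$ implies $H\I\subset J\subset H^{-1}\I$. Note that $m(g)=m(n)$ for $g\geq n$.

\begin{lemma}\label{large}
For $H_0\leq H\leq H_1$ and $g\geq1$ we have $\nu(H,g)\leq n^{-n}+n^{-n/200}\,m(g+1)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{reduced}, the reduced lattices contribute at most $H^{-n/6}\leq n^{-n}$ to $\nu(H,g)$.

If $J$ is not reduced, apply Proposition~\ref{reflect} to a shortest nonzero vector of $\I+J$. We obtain a lattice $J'$ counted by ${\rm K}(H',g+1)$, where $T=H/H'$ is at least $n^{2\delta}$. The lattice $J$ is determined by $J'$ and by a vector of $\I+J'$ of norm $\leq4T$.

The lattice $\I+J'$ is a union of $H'$ cosets of $\I$, and the unit ball has volume at most $(2\pi e/n)^{n/2}$. Placing a unit cube around each point, we see that the number of vectors of norm $\leq4T$ in one coset is at most
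$$(2\pi e/n)^{n/2}\,\big(2\sqrt T+\sqrt n/2\big)^n\leq T^{n/2}\,(3n^{-\delta})^n.$$
Summing over $H'<H$, the lattices which are not reduced contribute at most $H^2(3n^{-\delta})^n\,m(g+1)$ to $\nu(H,g)$. We conclude as $H_1^2(3n^{-\delta})^n\leq n^{-n/200}$.
\end{proof}

\begin{lemma}\label{small}
For $H\leq H_0$ and $g\geq1$ we have $\nu(H,g)^2\leq H_0^{12g}\,m(2g)$.
\end{lemma}

\begin{proof}
All cubic lattices are isometric, so ${\rm K}(H,g)^2$ is the number of pairs $(J,J')$ of cubic lattices with
$${\rm h}(\I,J)={\rm h}(J,J')=H,\qquad{\rm g}(\I,J)\leq g,\qquad{\rm g}(J,J')\leq g.$$
For such a pair, put
$$\Gamma=\I\cap J',\qquad\Delta=\Gamma\cap J,\qquad H'={\rm h}(\I,J'),\qquad t=[\Gamma:\Delta].$$
The group $(\I\cap J)/\Delta$ embeds in $J/(J\cap J')$. So $\I/\Delta$ and $J/\Delta$ are generated by $2g$ elements, and in particular ${\rm g}(\I,J')\leq2g$.

By \eqref{covol}, the lattice $(\I\cap J)+(J\cap J')$ has covolume $H^2/(H't)$. It is contained in $J\cap(\I+J')=(J+\Gamma)^\sharp$, which has covolume $t$, again by \eqref{covol}. Therefore
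\begin{equation}\label{triangle}
H't^2\leq H^2.
\end{equation}

We now fix $J'$ and bound the number of possible $J$. By the Hermite normal form, the number of sublattices of index $t$ in $\Gamma$ is
$$\sum_{t_1\cdots t_n=t}\ \prod_{i=1}^nt_i^{\,n-i}=t^{n-1}\sum_{t_1\cdots t_n=t}\ \prod_{i=2}^nt_i^{\,1-i}\leq t^n\prod_{i\geq2}\zeta(i)\leq3t^n.$$
By \eqref{triangle}, there are thus at most $3H(H^2/H')^{n/2}$ choices for $\Delta$. The group $\Delta^\sharp/\Delta$ has order $(H't)^2\leq H^4$, and its subgroup $J/\Delta$ has $2g$ generators. So each $\Delta$ leaves at most $H^{8g}$ choices for $J$. This gives
$${\rm K}(H,g)^2\leq3H^{1+8g}\sum_{H'\leq H^2}(H^2/H')^{n/2}\,{\rm K}(H',2g).$$
As $H_0^2\leq H_1$, we deduce $\nu(H,g)^2\leq3H^{3+8g}m(2g)\leq H_0^{12g}m(2g)$.
\end{proof}

We can now prove Theorem~\ref{B}. The function $\psi(g)=6\,n^{1-\delta}g\log_2(8n/g)$ is positive and increasing on $[1,2n]$. For $1\leq g\leq n$ it satisfies
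$$\psi(2g)/2=\psi(g)-6g\log H_0,\qquad\psi(g+1)-\psi(g)\leq6n^{1-\delta}\log_2(8n)\leq n.$$
Let $E$ be the maximum of $m(g)e^{-\psi(g)}$ over the integers $1\leq g\leq2n$. It is attained at some $g\leq n$. Choose $H\leq H_1$ with $\nu(H,g)=m(g)=Ee^{\psi(g)}$.

If $H\leq H_0$, Lemma~\ref{small} gives
$$Ee^{\psi(g)}\leq H_0^{6g}\,E^{1/2}e^{\psi(2g)/2}=E^{1/2}e^{\psi(g)}.$$
If $H>H_0$, Lemma~\ref{large} gives $E\leq n^{-n}+n^{-n/200}e^nE\leq(1+E)/2$. In both cases $E\leq1$, which is assertion (i).

In particular $m(3)\leq e^{\psi(3)}\leq e^n$. For $H_0\leq H\leq H_1$, a last application of Lemma~\ref{large} gives
$$\nu(H,2)\leq n^{-n}+n^{-n/200}e^n\leq n^{-n/300}.$$
This is assertion (ii). \hfill$\square$

\section{Proof of Theorem~\ref{A}}

\begin{lemma}\label{two}
Let $d$ be an odd prime, $N$ a $d$-neighbor of $\I$, and $J\neq\I$ a $d'$-neighbor of $N$ with $d'\leq d$. Then $\I\cap J\subset N$, ${\rm h}(\I,J)=dd'$ and ${\rm g}(\I,J)\leq2$.
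\end{lemma}

\begin{proof}
Assume first $d'<d$. Then $J$ and $N$ have the same localization at $d$, whereas $\I$ and $N$ have the same localization at every other prime. So $\I\cap J\subset N$, and $\I/(\I\cap J)$ is cyclic of order $dd'$.

Assume now $d'=d$. The neighbors $\I$ and $J$ of $N$ correspond to distinct lines of $N/dN$. For $v\in\I\cap J$, the class of $dv$ lies on both lines, so $v\in N$. Hence $\I\cap J$ is the intersection of two distinct sublattices of index $d$ in $N$. It has covolume $d^2$, and a group of order $d^2$ is generated by two elements.
\end{proof}

We prove part (i) of Theorem~\ref{A}. If $d\leq H_0$, Theorem~\ref{C} and Proposition~\ref{generic} bound the proportion of lines which are not rigid by
$$4\cdot10^4\,H_0^4\,(1.086)^{1-n}\leq1.08^{-n}.$$

Assume $H_0<d\leq n^{cn}$, and let $\ell$ be a line which is not rigid. By Lemma~\ref{two}, there are $d'\leq d$ and a lattice $J$ counted by ${\rm K}(dd',2)$ such that $M=\I\cap{\rm N}_d(\ell)$ contains $\I\cap J$. An abelian group with two generators has at most $d+1$ subgroups of index $d$, and $M$ determines $\ell$. So each $J$ arises from at most $d+1$ lines.

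Since $H_0\leq dd'\leq H_1$, Theorem~\ref{B}\,(ii) bounds the number of such lines by
$$(d+1)\sum_{d'\leq d}(dd')^{n/2}\,n^{-n/300}\leq2\,d^{n+2}\,n^{-n/300}.$$
By \S\ref{sec:not}\,(iv), their proportion is at most $4d^4n^{-n/300}\leq n^{-n/400}\leq1.08^{-n}$ for $n$ large.

We turn to part (ii). By the mass formula \cite[Ch.~16]{CS} and Stirling's formula, the sum of $1/|{\rm O}(L)|$ over ${\rm X}_n$ is $n^{(1/4+o(1))n^2}$. By Minkowski's lemma, ${\rm O}(L)$ acts faithfully on $L/3L$, so $|{\rm O}(L)|\leq3^{n^2}$. Hence $|{\rm X}_n|=n^{(1/4+o(1))n^2}$. By (R2), there are at most $2^nn!\,|{\rm X}_n|$ rigid lines in ${\rm C}_n(\Z/d)$. This is $o(d^{n-2})$ for $d\geq n^{(1/4+\eta)n}$. \hfill$\square$

\section{The minimum of a neighbor}

We end with the statement on short vectors announced in the introduction.

\begin{prop}\label{minimum}
Let $d\geq1.31^n$ be a prime. The proportion of $\ell\in{\rm C}_n(\Z/d)$ such that ${\rm N}_d(\ell)$ has a nonzero vector of norm $\leq n/2\pi e$ is $O(n^{-1/2})$, uniformly in $d$.
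\end{prop}

\begin{proof}
Put $\mu=n/2\pi e$ and assume $n$ large. We treat first the vectors lying in $\I$. For $0<z<1$, the number of $v\in\I$ of norm $\leq\mu$ is at most $z^{-\mu}(\sum_{a\in\Z}z^{a^2})^n$. For $z=0.031$ this is at most $1.302^n$. If $v\neq0$, the hyperplane $v^\perp$ of $(\Z/d)^n$ carries a nonzero quadratic form, so it has at most $2d^{n-2}$ isotropic vectors. Thus $v\in{\rm N}_d(\ell)$ for a proportion at most $4/d$ of the lines. The total contribution is at most $4\,(1.302/1.31)^n$.

A vector $v\in{\rm N}_d(\ell)\smallsetminus\I$ of norm $a$ gives a vector $dv\in\I$ of norm $ad^2$ which generates $\ell$. So we need to bound the number ${\rm r}_n(R)$ of vectors of norm $R$ in $\I$. Jacobi's formula gives ${\rm r}_8(R)\leq20(R+1)^3$. Put $R'=(\sqrt R+\sqrt n)^2$. If $w\in\Z^{n-8}$ has norm $\leq R$, then $R-w.w+1\leq R'-y.y$ for all $y$ in the unit cube centered at $w$. Summing over the first $n-8$ coordinates, we get
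$${\rm r}_n(R)\leq20\int_{y\in\R^{n-8},\ y.y\leq R'}(R'-y.y)^3\,dy=\frac{120\,\pi^{n/2-4}}{\Gamma(n/2)}\,R'^{\,n/2-1}.$$
For $R=ad^2$ we have $(R'/R)^{n/2}\leq(1+\sqrt n/d)^n=O(1)$. Moreover $\sum_{1\leq a\leq\mu}a^{n/2-1}=O(\mu^{n/2}/n)$. The proportion of lines concerned is therefore
$$O\Big(d^{2-n}\sum_{1\leq a\leq\mu}{\rm r}_n(ad^2)\Big)=O\Big(\frac{(\pi\mu)^{n/2}}{\Gamma(n/2+1)}\Big)=O(n^{-1/2}),$$
by Stirling's formula.
\end{proof}

\end{document}
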